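\documentclass[runningheads, envcountsame, a4paper]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{microtype}

\newcommand{\lvec}[1]{\overset{{}_{\leftarrow}}{#1}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Detecting One-variable Patterns in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $p=s_1x_1s_2x_2\cdots x_{r-1}s_r$ be a pattern in which each $x_z$ is a variable $x$ or its reversal $\lvec{x}$, and each $s_z$ is a terminal string. For a text of length $n$ over a polynomially bounded integer alphabet, we build deterministically, in $O(n+|p|)$ time, a representation of all $P$ instances of $p$ from which they can be listed in $O(P)$ time. This is optimal, and it removes the factor $r$ from the $O(rn)$ bound of Kosolobov, Manea, and Nowotka.
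\end{abstract}

\section{Introduction}

A \emph{pattern} is built from terminal letters and variables. It describes the strings obtained by replacing each variable, wherever it occurs, with one and the same terminal string. Angluin~\cite{Angluin} studied patterns in learning theory and showed that matching them is NP-complete. Many tractable classes have been found since; see the survey~\cite{ManeaSchmid}.

We study \emph{one-variable patterns} with reversals, $p=s_1x_1\cdots x_{r-1}s_r$, where $x_z\in\{x,\lvec{x}\}$ and the $s_z$ are terminal strings. For a non-empty string $w$, the \emph{substitution}, let $p(w)$ be the result of writing $w$ for $x$ and the reversal $\lvec{w}$ for $\lvec{x}$. An \emph{instance} of $p$ in a text is a fragment of the form $p(w)$. For example, the text $\mathtt{aacbcaacbcc}$ begins and ends with overlapping instances of $\mathtt{a}x\mathtt{b}\lvec{x}x$, whose substitutions are $\mathtt{ac}$ and $\mathtt{c}$.

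Such patterns express powers, palindromes with a prescribed middle, and the pseudo-repetitions of~\cite{GMN}. Finding their instances is also a step in matching several wider classes of patterns~\cite{FMMS}. Kosolobov, Manea, and Nowotka~\cite{KMN} formulated the task as follows.

\begin{problem}\label{pb}
Given a text $t$ of length $n$ and a one-variable pattern $p=s_1x_1\cdots x_{r-1}s_r$, compute a representation of all $P$ instances of $p$ in $t$ from which they can be listed in $O(P)$ time.
\end{problem}

As in~\cite{KMN}, letters are integers bounded by $n^{O(1)}$, and the model is the word RAM with $\Theta(\log n)$-bit words. We solve Problem~\ref{pb} deterministically in $O(n+|p|)$ time, that is, in time proportional to the size of the input.

Gawrychowski, Manea, and Nowotka~\cite{GMN} find one instance of a terminal-free pattern in $O(r^2n)$ time. Fernau et al.~\cite{FMMS} spend $O(rn\log n)$ time on the instances they need of a pattern without reversals. The main theorem of~\cite{KMN} solves Problem~\ref{pb} in $O(rn)$ time. This is the bound recorded in~\cite{ManeaSchmid}, and we know of no later improvement. It is linear only for bounded $r$, and quadratic when $r=\Theta(n)$. For the related problem of solving a word equation in one variable, linear time was reached by Je\.{z}~\cite{Jez}.

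We cannot afford to walk through the pattern once per substitution, even for substitutions that do occur. Take $p=x\mathtt{a}x\mathtt{a}^2x\cdots\mathtt{a}^{k-1}x$ and $t=\mathtt{a}^k\mathtt{b}\mathtt{a}^{k+1}\mathtt{b}\cdots\mathtt{a}^{3k}\mathtt{b}$. Every $w=\mathtt{a}^i\mathtt{b}\mathtt{a}^j$ with $k\le i+j\le 2k$ gives an instance, so there are $\Theta(n)$ such substitutions. We therefore group substitutions that differ only in the lengths of their periodic ends. Within a group, matching becomes a linear condition, and constantly many candidates certify all nearby ones. A combinatorial argument then shows that few groups have to be examined.

From~\cite{KMN} we take the use of anchors at geometrically growing lengths, the observation that only constantly many terminal strings can be the first to break a period, and the bit-parallel treatment of runs. We also use the theorem of~\cite{KMN} for $r\le4$. Other borrowed ideas are credited where they appear. The more technical proofs are given in the Appendix.

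\section{Preliminaries}\label{SectPrelim}

Intervals $[a..b]$ and $[a..b)$ consist of integers. The \emph{fragment} $t[a..b)=t[a]\cdots t[b{-}1]$ \emph{starts} at $a$ and \emph{ends} at $b$. An integer $d>0$ is a \emph{period} of $w$ if $w[i]=w[i{+}d]$ whenever both letters exist. The minimal period is $\per(w)$, and $w$ is \emph{periodic} if $\per(w)\le|w|/2$. A \emph{run} is a periodic fragment of $t$ that cannot be extended without increasing its minimal period; by the period of a run we mean the minimal one. A string is \emph{primitive} if it is not a proper power. We write $\lcp(u,v)$ for the length of the longest common prefix of $u$ and $v$. Note that $\lcp(v,u^\infty)=\lcp(v,uv)$.

We use the following standard facts freely (see~\cite{CR,LS}). If $w$ has periods $d,d'$ and $d+d'\le|w|$, then it has period $\gcd(d,d')$. Hence distinct runs with periods $d,d'$ overlap in fewer than $d+d'$ letters. Also, if two occurrences of $u$ are at distance at most $|u|/2$, then $\per(u)$ divides that distance and is a period of their union. The cyclic shifts of a primitive string are distinct and primitive. If $su=u's$ with $u$ non-empty, then $u'$ is a cyclic shift of $u$, and $su$ is a prefix of $u'^\infty$. Commuting strings are powers of one primitive string.

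If $|p|>n$ there are no instances, so we assume $|p|\le n$.

\begin{lemma}[\cite{KRRW} for 1--3, \cite{BKPR} for 4]\label{Tools}
After deterministic $O(n)$-time preprocessing, each of the following takes $O(1)$ time. Here $u,v$ are fragments of $t$, of the strings $s_z$, or of their reversals.
\begin{enumerate}
\item Find the longest common prefix, or suffix, of $u$ and $v$.
\item Find the occurrences of $u$ starting at $|u|$ given consecutive positions of $t$. They form an arithmetic progression.
\item Decide whether a fragment of $t$ is periodic and, if so, find its minimal period and the run extending it.
\item Locate a fragment of $t$ in the suffix tree of $t\lvec{t}\$$. This gives its number of occurrences in $t\lvec{t}$, and an $O(\log n)$-bit name shared exactly by equal fragments.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite{Bannai,KK} and \cite[Lemma 2]{KMN}}]\label{Runs}
All runs of $t$ can be found in $O(n)$ time. The sum of $|R|/\per(R)$ over all runs $R$ is $O(n)$. The runs with $|R|\ge3\per(R)$ have total length $O(n\log n)$.
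\end{lemma}

Put $k=r-1$ and $q=x_1s_2x_2\cdots s_kx_k$, so that $p=s_1qs_r$. Exchanging $x$ and $\lvec{x}$ if necessary, assume $x_1=x$. A \emph{candidate} is a pair $(a,\beta)$, and its \emph{word} is $w=t[a..a{+}\beta)$. Its \emph{copy $z$} is the fragment of length $\beta$ starting at $a+o_z(\beta)$, where
\[
o_z(\beta)=(z-1)\beta+|s_2\cdots s_z|.
\]
The candidate \emph{matches} a prefix $q'$ of $q$ if $q'(w)$ occurs at $a$. A \emph{match} is a candidate matching $q$; it starts at $a$ and ends at $a+o_k(\beta)+\beta$. The instances of $p$ correspond bijectively to the matches preceded by $s_1$ and followed by $s_r$.

For $z\in[2..k]$, \emph{link $z$} is $x_{z-1}s_zx_z$, and $s_z$ is its \emph{terminal}. The link is \emph{straight} if $x_{z-1}=x_z$, and a \emph{turn} otherwise. A number $z\in[2..k)$ is a \emph{corner} unless links $z$ and $z+1$ are both straight and $s_z=s_{z+1}$.

Let $f,f'$ be primitive strings of equal length, thought of as a prefix and a suffix of $w$. They prescribe a prefix $u_z$ of copy $z$ and a suffix $u'_z$ of copy $z-1$. Namely, $u_z$ is $f$ if $x_z=x$ and $\lvec{f'}$ otherwise, and $u'_z$ is $f'$ if $x_{z-1}=x$ and $\lvec{f}$ otherwise. Link $z$ is \emph{broken} for $(f,f')$ if $s_zu_z\ne u'_zs_z$. In that case
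\begin{equation}\label{eq:break}
c_z:=\lcp(s_zu_z,(u'_z)^\infty)=\lcp(s_zu_z,u'_zs_z)<|s_zu_z|.
\end{equation}
The second part of the next lemma is a version of the separator lemmas of~\cite{KMN}.

\begin{lemma}\label{Conj}
(a) For strings $s\ne s'$ there is a primitive $\rho$ such that $su=u's$ and $s'u=u's'$ imply $u\in\rho^*$.
(b) After $O(n)$ preprocessing, the first two links broken for given fragments $(f,f')$, as far as they exist, can be found in $O(1)$ time.
\end{lemma}

A \emph{ladder with step $d$} is a set of positions $\{e,e+d,\ldots,e+Ed\}$ such that $t[e..e{+}Ed)$ has period $d$. A single position is a ladder with any step. The progression in Lemma~\ref{Tools}(2) is a ladder.

\begin{lemma}\label{Ladder}
The elements of a ladder at which a given $s_z$ starts (or ends) are consecutive in the ladder, and their range can be found in $O(1)$ time.
\end{lemma}

Let $D$ be a power of two. A \emph{$D$-window} is a fragment of length $3D$. It is \emph{smooth} if it has a period at most $D$, and \emph{rough} otherwise. A similar distinction underlies the synchronizing sets of~\cite{KempaKociumaka}. Two occurrences of a rough window start more than $D$ apart.

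\begin{lemma}\label{Rough}
(a) A string of length at least $3D$ with no rough $D$-window has a period at most $D$.
(b) A string is determined by its length, its first $3D$ letters, and the positions and contents of its rough $D$-windows.
(c) After $O(n)$ preprocessing in total, for any $D$ and any position of $t$ we can, in $O(1)$ time, count the rough $D$-windows starting before it and find the nearest one on each side.
\end{lemma}

Lemmas~\ref{Conj}--\ref{Rough} are proved in the Appendix.

\paragraph{General strategy.}
For $r\le4$ the $O(rn)$ algorithm of~\cite{KMN} is linear, so let $k\ge4$. Patterns without corners are handled in Section~\ref{SectUniform}. Suppose that $q$ has a corner.

A candidate has \emph{scale $\ell$}, a power of two, if $\ell\le\beta<2\ell$. The notation $\tO$ hides factors polynomial in $\log\ell$; it never hides a factor $\log n$. Put $\ell_0=2^{12}$. For $\ell\ge\ell_0$ we cut the positions into \emph{cells} $[\pi{-}\ell/8..\pi)$, where $\pi$ is a multiple of $\ell/8$. Every fragment of length at least $\ell$ that starts in this cell contains its \emph{anchor} $t[\pi..\pi{+}\ell/2)$.

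A \emph{patch} is a set of candidates of one of the forms
\[
\{(a_0+i\delta,\ \beta_0+i\delta'): i\in I_1\},\qquad
\{(a_0+id,\ \beta_0+jd): i\in I_1,\ j\in I_2,\ i+kj\in I_3\},
\]
where $I_1,I_2,I_3$ are intervals. A patch can be listed with constant delay, since in the second form the values $j$ that admit some $i$ form an interval computable in $O(1)$ time.

In Section~\ref{SectCandidates} we cover the matches of scale $\ell\ge\ell_0$ by $O(n\ell^{-1/3})$ disjoint patches, within the same time bound (Lemma~\ref{Generate}). In each patch either all candidates are matches or none is. For $\ell<\ell_0$ we make each of the $O(n)$ candidates a patch of its own. We then verify one candidate from each patch. By Lemma~\ref{Verify} this takes $\tO(n\ell^{-1/6})$ time for $\ell\ge\ell_0$, and $O(n)$ time for the smaller scales. In a patch of matches, the starts lie on a known ladder and so do the ends. By Lemma~\ref{Ladder}, the requirements on $s_1$ and $s_r$ only shrink the intervals defining the patch, and this takes $O(1)$ time. The non-empty patches that remain are the output.

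The sum of $\ell^{-1/6}\log^{O(1)}\ell$ over the powers of two converges. Thus Sections~\ref{SectUniform}--\ref{SectLeaders} prove the following.

\begin{theorem}\label{Main}
Problem~\ref{pb} can be solved deterministically in $O(n+|p|)$ time.
\end{theorem}

\section{Patterns Without Corners}\label{SectUniform}

Here $q=(xs)^{k-1}x$ with $k\ge4$. We use bit arrays as in~\cite{KMN}, and first mark all occurrences of $s_1$, $s$, and $s_r$ in three such arrays.

Put $\gamma=\beta+|s|$. A candidate $(a,\beta)$ is a match iff $t[a..a{+}k\gamma{-}|s|)$ has period $\gamma$ and $s$ starts at $a+\beta$. This fragment has length at least $3\gamma$. So it has period $\gamma$ iff it lies in a run whose period $d$ divides $\gamma$, and this run is unique. We enumerate the runs $R=t[\alpha..\omega)$ with $|R|\ge3d$, and for each of them the at most $|R|/d$ multiples $\gamma>|s|$ of $d$ with $k\gamma-|s|\le|R|$. It remains to select those $a\in[\alpha..\omega{-}k\gamma{+}|s|]$ for which $s_1$, $s$, and $s_r$ occur in their places.

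The condition on $s$ is $d$-periodic in $a$. Consider the condition that $s_r$ starts at $e=a+k\gamma-|s|$. It is $d$-periodic for $e\le\omega-|s_r|$. For $\omega-|s_r|<e\le\omega-d$, it can hold only if $\omega-e$ is the length of the longest prefix of $s_r$ with period $d$. This singles out one value of $e$, found by one $\lcp$ query. At most $d$ values of $e$ remain, and on them the condition is trivially $d$-periodic. The condition on $s_1$ is symmetric.

So the range of $a$ splits into $O(1)$ intervals on which all three conditions are $d$-periodic. For each interval we take the bitwise ``and'' over its first $d$ positions (over all of them if it is shorter), and store the list of non-zero machine words. Intervals with empty lists are dropped. Cycling through the lists reports the instances with constant delay. A run costs $O(\frac{|R|}{d}(1+\frac{d}{\log n}))$, and the sum is $O(n)$ by Lemma~\ref{Runs}.

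\section{Candidates Around an Anchor}\label{SectCandidates}

\begin{lemma}\label{Generate}
Let $q$ have a corner and let $\ell\ge\ell_0$. After $O(n)$ preprocessing common to all scales, we can compute for any cell, in $O(\ell^{2/3})$ time, disjoint patches of candidates of scale $\ell$ starting in the cell, which contain all such matches. Each patch either contains no match, or consists of matches whose starts lie on a known ladder and whose ends lie on a known ladder.
\end{lemma}

The rest of this section is the proof. Let $D$ be the power of two with $\ell^{2/3}\le D<2\ell^{2/3}$; then $3D\le\ell/2$. If copy~1 of a match contains a fragment $v$ starting at $e$, then copy $z$ contains $v$ or $\lvec{v}$, respectively, at position
\begin{equation}\label{eq:image}
P_z=\begin{cases}e+o_z(\beta)&\text{if }x_z=x,\\ 2a+\beta+o_z(\beta)-e-|v|&\text{if }x_z=\lvec{x}.\end{cases}
\end{equation}
For a given cell and scale, $P_2$ and $P_3$ lie in known intervals of length $O(\ell)$.

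\paragraph{Words with a period at most $D$.}
Such a word has the same minimal period $d$ as the anchor $v$, and lies in the run $t[\alpha..\omega)$ extending $v$. Occurrences of $v$ at distance at most $|v|/2$ are congruent modulo $d$, and likewise for $\lvec{v}$. So Lemma~\ref{Tools}(2) leaves $O(1)$ residues for $P_2$ and $P_3$. By~\eqref{eq:image}, one of $P_2$, $P_3$, $P_3-P_2$ equals $\beta$ or $2\beta$ plus a known number. This leaves $O(1)$ residues for $\beta$. We try each of them with each of the $d$ residues of $a$, spending $O(1)$ time per pair as follows.

Consider the candidates of our cell and scale that have the chosen residues and satisfy $a\ge\alpha$. All their words that lie in the run have the same prefix $f$ and suffix $f'$ of length $d$, and these are primitive. If link $z$ is not broken for $(f,f')$, then $u'_zs_zu_z$ has period $d$, and hence so does the image of the whole link. We find the first two broken links by Lemma~\ref{Conj}.

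If no link is broken, then $q(w)$ has period $d$. The matches sought are exactly the candidates ending at or before $\omega$. They form a patch of the second form.

Otherwise, let $z$ be the first broken link. In a match, the run covers the first $z-1$ copies and, by~\eqref{eq:break}, exactly $c_z$ further letters. Therefore
\begin{equation}\label{eq:pin}
a+o_z(\beta)=e,\qquad\text{where }e=\omega-c_z+|s_z|.
\end{equation}
We check that $s_zu_z$ starts at $e-|s_z|$; if it does not, there is no match. Let $\omega'=e+\lcp(t[e..],u_z^\infty)$. If no other link is broken, the matches sought are exactly the candidates that satisfy~\eqref{eq:pin} and end at or before $\omega'$. They form a patch of the first form. If $z'$ is the second broken link, a match also satisfies $a+o_{z'}(\beta)=\omega'-c_{z'}+|s_{z'}|$. Together with~\eqref{eq:pin}, this leaves at most one candidate. In all cases the starts and the ends lie on ladders with step $d$.

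\paragraph{Other words, when $q$ has a turn.}
A word with $\per(w)>D$ contains a rough $D$-window. Hence it contains the last rough window starting before $\pi$, or the first one starting at or after $\pi$. Assign the candidate to the first of these two windows that its word contains. We treat each window $v$ separately and keep only the candidates assigned to it. The strings $v$ and $\lvec{v}$ have $O(\ell/D)$ occurrences in any interval of length $O(\ell)$, and Lemma~\ref{Tools}(2) lists them in $O(\ell/D)$ time.

If $x_2=\lvec{x}$, then $P_2$ and $P_3$ determine $(a,\beta)$ by~\eqref{eq:image}. If $x_2=x$, fix some $z$ with $x_z=\lvec{x}$. Then $P_2$ determines $\beta$, which confines $P_z$ to an interval of length $O(\ell)$, and $P_z$ determines $a$. Either way we obtain $O((\ell/D)^2)=O(\ell^{2/3})$ single candidates.

\paragraph{Other words, when all links are straight.}
Choose $v$ as above. Now $P_2$ leaves $O(\ell/D)$ values of $\beta$, and we process each in $O(1)$ time. Fix a link with a longest terminal $s'$. Since $q$ has a corner, we can also fix a link with a terminal $s\ne s'$. Select copies $1$ and $k$, and the copies belonging to these two links. The positions $a$ for which $(a,\beta)$ is assigned to $v$ and all selected copies exist and are equal form an interval $[a_1..a_2]$. We find it by comparing the text forwards and backwards from $\pi$ and from $\pi+o_z(\beta)$, for each selected $z$. Put $\delta=a_2-a_1$ and $W=t[a_1..a_2{+}\beta)$. Then $W$ occurs at $a_1+o_z(\beta)$ for each selected $z$.

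A \emph{chain} is a sequence of consecutive occurrences of $s'$ in $t$ at equal distances $d\le|s'|$. We claim that either $[a_1..a_2]$ can be discarded, or its positions $a$ for which $s'$ occurs in its place correspond to $O(1)$ chains. For $\delta\le2|s'|$ this follows from Lemma~\ref{Tools}(2). Let $\delta>2|s'|$.

Suppose $|s|=|s'|$. Every $a\in[a_1..a_2]$ is at distance at least $|s|$ from $a_1$ or from $a_2$. So the places of $s$ and $s'$ hold the same fragment of $W$, and there is no match. Suppose $|s|<|s'|$. The occurrences of $W$ around the two links overlap, so the prefixes of $W$ of lengths $\delta-|s|$ and $\delta-|s'|$ are also its suffixes. The longer prefix therefore has period $|s'|-|s|\le|s'|$, and the occurrences of $s'$ inside it form one chain. For $a\in[a_1{+}|s'|..a_2{-}|s|]$, the place of $s'$ lies inside this prefix of the occurrence of $W$ that follows it. The other values of $a$ give $O(1)$ chains, which proves the claim.

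We precompute the next occurrence of $s'$ for each position, and the longest chain starting at each occurrence. A contiguous part of a chain is a chain, so a greedy scan finds $O(1)$ chains in $O(1)$ time.

A chain of one element gives a single candidate. Consider a longer one, with candidates $(a_0+id,\beta)$ for $i\in[0..E]$. Let $f$ be the suffix and $f'$ the prefix of $s'$ of length $d$. They are primitive, since otherwise $s'$ would occur between two elements of the chain. The copies adjacent to $s'$ show that the $i$th word is $w_i=f^{E-i}w^*f'^{\,i}$, where $w^*=t[a_0{+}Ed..a_0{+}\beta)$.

If no link is broken for $(f,f')$, then $f'^{\,i}s_zf^{E-i}=s_zf^E$ for all $z$. So $q(w_i)=f^{E-i}Qf'^{\,i}$, where neither $Q$ nor its place in $t$ depends on $i$. The outer factors are in place, because copies $1$ and $k$ are selected. Hence all candidates of the chain are matches or none is. Their starts and their ends lie on ladders with step $d$, and they form one patch.

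If link $z$ is broken and candidate $i<E$ is a match, then the text from position $a_0+o_{z-1}(\beta)+\beta$ begins with $f'^{\,i}s_zf$. Its common prefix with $f'^{\,\infty}$ has length $id+c_z$, and this determines $i$. We output this candidate and candidate $E$ as single patches. Lemma~\ref{Generate} is proved.

\section{Verification of Candidates}\label{SectVerify}

Let $z_1<\cdots<z_{m-1}$ be the corners, and put $z_0=1$ and $z_m=k$. Let $q_j$ be the prefix of $q$ ending with $x_{z_j}$. If a candidate is known to match $q_j$, we can test in $O(1)$ time whether it matches $q_{j+1}$. This is clear if one link is added. Otherwise all added links are straight and have one terminal $s$. We then check the first $s$, and check that the text from the start of copy $z_j$ to the end of copy $z_{j+1}$ has period $\beta+|s|$.

\begin{lemma}\label{SameWord}
Among a set $Y$ of candidates with the same word, those matching $q_j$ can be found in $O(|Y|+j)$ time.
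\end{lemma}
\begin{proof}
Keep a number $i$, initially $0$, and a candidate known to match $q_i$. One $\lcp$ query against it tells whether the next candidate matches $q_i$. If so, keep the new candidate instead, and increase $i$ while $i<j$ and it matches $q_{i+1}$. There are at most $j$ increases in total.\qed
\end{proof}

\paragraph{Families.}
Fix a scale $\ell\ge\ell_0$ and a power of two $D\le\ell/8$. The \emph{core} of a string is its shortest fragment containing all its rough $D$-windows; it is empty if there are none. Strings of length at least $3D$ belong to the same \emph{$D$-family} if they have equal cores, equal prefixes of length $3D$, and equal suffixes of length $3D$. A \emph{family} is a $D$-family for some such $D$. Reversal maps families to families. A candidate belongs to the families of its word, and Lemmas~\ref{Tools} and~\ref{Rough} give a name for each of them in $O(1)$ time.

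Fix a $D$-family. For a candidate $c=(a,\beta)$ in it, put $\theta_c=(1,a,\beta,\varphi)$, where $\varphi$ is the offset of the core in its word ($0$ if the core is empty). Its \emph{index} $y_c$ is the number of rough windows of $t$ starting before $a$. For the analysis, number all strings of length $3D$ by distinct positive integers. The \emph{record} of a window is the pair (position, number of its content). Let $T_1,T_2,\ldots$ be the records of the rough windows of $t$ from left to right, followed by infinitely many pairs $(0,0)$.

\begin{lemma}\label{Linear}
There are numbers $\mu_0\le\cdots\le\mu_m$ and linear maps $M_1,\ldots,M_{\mu_m}\colon\mathbb{Q}^4\to\mathbb{Q}^2$, depending only on the family, with the following property. For every candidate $c=(a,\beta)$ of the family, with word $w$, the rough windows of $q_j(w)$ placed at $a$ have the records $M_1\theta_c,\ldots,M_{\mu_j}\theta_c$, in this order.
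\end{lemma}
\begin{proof}
A window lies either in a copy or in a junction, and not in both. Here junction $z$ consists of $s_z$ and the $3D-1$ letters on each side of it. Its content depends only on the family, and it starts at $a+o_z(\beta)$ plus a constant. The rough windows of copy $z$ are those of the core, which starts at $a+o_z(\beta)+\varphi$, or those of the reversed core, which ends at $a+o_z(\beta)+\beta-\varphi$. So the number, order, and contents of the rough windows are fixed, and their positions are linear in $\theta_c$.\qed
\end{proof}

Say that $c$ \emph{agrees up to $\nu$} if $T_{y_c+i}=M_i\theta_c$ for all $i\in[1..\nu]$. Since $q_j(w)$ and the text at $a$ both begin with $w$, Lemma~\ref{Rough}(b) gives:
\begin{equation}\label{eq:agree}
\begin{array}{l}
c\text{ matches }q_j\text{ iff it agrees up to }\mu_j\text{, and the fragment}\\
t[a..a{+}|q_j(w)|)\text{ exists and contains exactly }\mu_j\text{ rough windows.}
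\end{array}
\end{equation}

In the next lemma a linear recurrence plays the part that a period plays in exact matching. The proof commutes two recurrences, as in Massey's analysis of shift registers~\cite{Massey}.

\begin{lemma}\label{Certificate}
Let $\nu<\mu_m$. Let $Y$ be a set of candidates of the family that agree up to $\nu$ and whose indices differ by at most $\nu$. Let $B\subseteq Y$ satisfy the following for every $c\in Y$:
\begin{enumerate}
\item $\theta_c$ is a linear combination of vectors $\theta_b$ with $b\in B$ and $y_b\le y_c$;
\item if $y_c$ is among the five largest distinct indices in $Y$, the same holds with $y_b=y_c$.
\end{enumerate}
If all members of $B$ agree up to $\nu+1$, then so do all members of $Y$.
\end{lemma}
\begin{proof}
Let $c\in Y$ and write $\theta_c=\sum_b\xi_b\theta_b$, using condition 2 if it applies and condition 1 otherwise. Put
\[
X_i=T_{y_c+i}-\sum_b\xi_bT_{y_b+i}.
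\]
Then $X_i=T_{y_c+i}-M_i\theta_c$ for $i\in[1..\nu{+}1]$. So $X_1=\cdots=X_\nu=0$, and we must show $X_{\nu+1}=0$. If condition 2 applies, this is immediate, since the first coordinate gives $\sum_b\xi_b=1$.

Otherwise $B$ has five members with distinct indices greater than $y_c$. Their vectors are linearly dependent. Write $\sum_e\kappa_e\theta_e=0$, where $e$ ranges over a non-empty subset of these members and all $\kappa_e\ne0$. Then $V_i=\sum_e\kappa_eT_{y_e+i}$ vanishes for $i\in[1..\nu{+}1]$. Let $e^*$ have the largest index in the subset, and put $h=\nu+1-y_{e^*}$. Expanding both sides shows that
\[
\sum_e\kappa_eX_{y_e+h}=V_{y_c+h}-\sum_b\xi_bV_{y_b+h}.
\]
All indices involved lie in $[y_{e^*}{-}\nu..y_{e^*}]$, so all subscripts lie in $[1..\nu{+}1]$. Hence the right side is $0$ and the left side is $\kappa_{e^*}X_{\nu+1}$.\qed
\end{proof}

Candidates matching $q_j$ are in the same \emph{$j$-cluster} for $D$ if they lie in one $D$-family and have the same value $\lfloor y_c/(\mu_j+1)\rfloor$. This value is computable in $O(1)$ time, because $\mu_j$ is the number of rough windows in the matched fragment.

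\begin{lemma}\label{Cluster}
Let $Y$ be a list of candidates from one $j$-cluster, sorted by index, and let $j<j'\le m$. Those matching $q_{j'}$ can be found in $O(|Y|+j'-j)$ time.
\end{lemma}
\begin{proof}
We delete candidates from $Y$ and maintain a set $B$ as in Lemma~\ref{Certificate}. The \emph{greedy basis} of a list of vectors consists of those outside the span of their predecessors. Its $i$th element is at the first place where a prefix of the list has rank $i$, and deletions can only move this place to the right. So four forward-moving pointers maintain the basis in total time linear in the length of the list. Each independence test involves $O(1)$ integers of $O(\log n)$ bits. We keep a greedy basis for $Y$, and one for each sublist of equal index. Let $B$ be the union of the first basis and the bases of the five largest remaining indices. Then $|B|\le24$, and both conditions of Lemma~\ref{Certificate} hold.

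We let $i$ run from $j$ to $j'$ with this invariant: $\mu_i$ is known, all remaining candidates agree up to $\mu_i$, and no deleted candidate matches $q_{j'}$. By~\eqref{eq:agree}, any remaining candidate can be tested for $q_i$, and then for $q_{i+1}$, in $O(1)$ time. While $i<j'$ and $Y$ is non-empty, test all members of $B$ for $q_{i+1}$. If one fails, delete it. If all pass, read $\mu_{i+1}$ from one of them and increase $i$. Lemma~\ref{Certificate}, applied for $\nu=\mu_i,\ldots,\mu_{i+1}-1$, preserves the invariant, because the indices differ by at most $\mu_j$. When $i=j'$, test each remaining candidate by~\eqref{eq:agree}.\qed
\end{proof}

\paragraph{The algorithm.}
We double the matched prefix in rounds, as in parallel string matching~\cite{Galil}. The running time rests on the following bound, proved in Section~\ref{SectLeaders}.

\begin{lemma}\label{Leaders}
Let $\ell\ge\ell_0$ and $j\ge4$. Let $\cL$ be a set of candidates of scale $\ell$ matching $q_j$, no two of which share a $j$-cluster for any $D$. Then $j\,|\cL|=\tO(n\ell^{-1/6})$.
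\end{lemma}

\begin{lemma}\label{Verify}
The matches in a set $C$ of candidates of scale $\ell$ can be found in $\tO(|C|+n\ell^{-1/6})$ time if $\ell\ge\ell_0$, and in $O(|C|+n)$ time otherwise.
\end{lemma}
\begin{proof}
We group and sort by radix sort in base $\lceil\sqrt n\rceil$. One sort costs $O(|C|+\sqrt n)$, and $\sqrt n\le n\ell^{-1/6}$.

The word of a match occurs at least $k$ times in $t\lvec{t}$, so we discard all candidates whose words occur less often. At most $2n/k$ distinct words of each length remain, hence at most $2n\ell/k$ in all. If $\ell<\ell_0$, we apply Lemma~\ref{SameWord} with $j=m$ to each word and are done, since $m<k$. Otherwise we apply it with $j=\lceil m/\ell^2\rceil$, in $O(|C|+n/\ell)$ total time.

Then we perform rounds, each passing from $j$ to $j'=\min\{2j,m\}$. Thanks to the first step, there are only $O(\log\ell)$ rounds. In a round we partition the candidates matching $q_j$ into $j$-clusters, once for each of the $O(\log\ell)$ values of $D$. While some candidate is undecided for $q_{j'}$, we call it a \emph{leader} and apply Lemma~\ref{Cluster} to all its clusters. This decides all their members. So no cluster is processed twice, and no two leaders share a cluster. With $\cL$ the set of leaders, the round costs $\tO(|C|+\sqrt n+j|\cL|)$. The last term is $O(|C|)$ for $j<4$, and is bounded by Lemma~\ref{Leaders} otherwise.\qed
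\end{proof}

\section{The Number of Leaders}\label{SectLeaders}

We now prove Lemma~\ref{Leaders}. Nothing in this section is computed by the algorithm. The \emph{image} of a leader with word $w$ is its occurrence of $q_j(w)$. The assumption on clusters is used only through the following fact:
\begin{equation}\label{eq:two}
\begin{array}{l}
\text{a fragment of length at least }\ell/2\text{ lies in the images}\\
\text{of at most two leaders from any one family.}
\end{array}
\end{equation}
Indeed, let $c$ be the leftmost of these leaders and $c'$ any other. Since $3D\le\ell/2$, every rough window starting between their starts lies in the image of $c$. Thus $y_c\le y_{c'}\le y_c+\mu_j$, and these indices fall into at most two clusters.

Put $g=\lfloor(j-1)/3\rfloor=\Theta(j)$ and $\Delta=g\ell^5$. Split $z_1,\ldots,z_{3g}$ into three groups of $g$ consecutive corners. The \emph{span} of a group with first corner $z$ and last corner $z'$ is $o_{z'}(\ell)-o_z(\ell)+\ell$. In the image of a leader, the group extends over at least its span and at most twice its span. We distinguish three cases.

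\paragraph{Many variables.}
Suppose $z_j>g\ell^2$. Each image contains $z_j$ copies. There are $O(n\ell)$ fragments with lengths in $[\ell..2\ell)$. By~\eqref{eq:two}, each is a copy in the images of at most four leaders, two for each orientation. Hence $|\cL|=O(n\ell/z_j)=O(n/(g\ell))$.

\paragraph{Two long groups.}
Suppose that $z_j\le g\ell^2$, and that the first and third groups both have span at least $\Delta$. Fix $\beta$ and an interval of $\Delta$ positions, and consider the leaders $(a,\beta)$ starting there. Their images share a fragment of length $\Delta$, so by~\eqref{eq:two} each word belongs to at most two of them. Choose one leader for each word. Let $N$ be their number, and let $(a_0,\beta)$ be one of them.

Let $z$ be a corner of the middle group. Call a chosen leader \emph{free at $z$} if its copy $z$ is disjoint from all copies in the image of $(a_0,\beta)$. Suppose that $(a,\beta)$ and $(a',\beta)$ are both free at $z$, and let $o\in[o_z(\beta)..o_z(\beta){+}\beta)$. The two long groups ensure that the offset $a+o-a_0$ lies within the image. Since $(a,\beta)$ is free, the pattern has a terminal letter at this offset. All our images have the same letter there, so
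\[
t[a+o]=t[a_0+(a+o-a_0)]=t[a'+a+o-a_0].
\]
The last expression is symmetric in $a$ and $a'$, so it also equals $t[a'+o]$. The two leaders thus have the same word. Therefore at most one chosen leader is free at $z$.

This gives at least $(N-1)g$ pairs of a chosen leader and a middle corner at which it is not free. The corresponding copies start at no more than $2\beta z_j$ positions. Each position serves at most two pairs, since it determines the word up to reversal. Hence $N=O(\ell^3)$. Summing over the $\ell$ values of $\beta$ and the $O(n/\Delta)$ intervals gives $|\cL|=O(n/(g\ell))$.

\paragraph{A short group.}
In the remaining case some group has span less than $\Delta$. Let $Z$ be a set of at least $g/2$ of its corners that carry the same variable. Cover $t$ by fragments $U$ of length at most $5\Delta$ and total length $O(n)$, so that each fragment of length at most $4\Delta$ lies in one of them. Assign each leader to a fragment $U$ that contains all its copies $z\in Z$, together with $\ell$ letters on each side. Fix $U$. From now on, a \emph{copy} means a copy $z\in Z$ of a leader assigned to $U$. It belongs to the cell in which it starts.

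Put $G=1+\log_2(10\ell^5)$ and $\Lambda=48(2G)^5=\tO(1)$. A link, viewed as a string, is \emph{right-popular} if it equals link $z+1$ for at least $|Z|/\Lambda$ corners $z\in Z$. It is \emph{left-popular} if it equals link $z$ for that many corners $z\in Z$. There are at most $\Lambda$ links of each sort. The next lemma, proved in the Appendix, restricts where most copies can end.

\begin{lemma}\label{Localize}
One can list $\tO(\ell^{1/6})$ ladders for each cell so that the following holds. Call a copy \emph{right-good} if it ends on a ladder listed for its cell, or is followed by a straight right-popular link. Then each leader assigned to $U$ has fewer than $|Z|/3$ copies that are not right-good. The same holds for \emph{left-good} copies, defined by starts and preceding left-popular links.
\end{lemma}

A copy is \emph{good} if it is both left-good and right-good. Each leader has at least $|Z|/3$ good copies. A ladder is \emph{short} if it lies in an interval of length $\ell/8$. The starts and ends of the copies of one cell lie in an interval of length $O(\ell)$, so we may assume that all listed ladders are short.

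\begin{lemma}\label{TwoLadders}
The fragments of length at least $\ell$ that start on one given short ladder and end on another are covered by $O(\sqrt\ell)$ families. If the two steps are equal, $O(1)$ families suffice.
\end{lemma}
\begin{proof}
Let the steps be $d$ and $d'$. By symmetry, and since a single position may be given any step, assume $d\le d'\le\ell/8$. The fragments have the form $\rho^iw^*\rho'^{\,i'}$ with $|\rho|=d$ and $|\rho'|=d'$. If $d\le D$ and $id\ge3D$, then increasing $i$ adds only smooth windows and preserves the first and last $3D$ letters. So it preserves the $D$-family. The same holds for $i'$ if $d'\le D$ and $i'd'\ge3D$.

The least power of two $D\ge d'$ therefore gives $O(\frac Dd\cdot\frac D{d'})=O(d'/d)$ families. The least power of two $D\ge d$ gives $O(1)$ families for each $i'$, hence $O(\ell/d')$ in all. Finally, $\min\{d'/d,\ell/d'\}\le\sqrt\ell$.\qed
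\end{proof}

\begin{lemma}\label{FewFamilies}
The good copies of one cell are covered by $\tO(\ell^{5/6})$ families.
\end{lemma}
\begin{proof}
Let $D_1$ be the least power of two with $D_1\ge\ell^{1/3}$. The copies with a period at most $D_1$ lie in the run extending the anchor, whose period is some $d\le D_1$. Their starts and ends lie on $O(d)$ short ladders with step $d$. By Lemma~\ref{TwoLadders}, $O(d^2)=O(\ell^{2/3})$ families cover them. By the same lemma, the copies that both start and end on listed ladders are covered by $\tO(\ell^{1/6}\ell^{1/6}\ell^{1/2})$ families.

Every other good copy has minimal period greater than $D_1$ and is adjacent to a straight popular link. Assume that this link follows the copy; the other case is symmetric. Fix its terminal $s$, in one of at most $\Lambda$ ways. As in Section~\ref{SectCandidates}, the copy contains one of two fixed rough $D_1$-windows. This window occurs again $\beta+|s|$ positions later, which leaves $O(\ell/D_1)=O(\ell^{2/3})$ values of $\beta$. Fix $\beta$ as well.

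Take two such copies, starting at $a<a'$, and put $u=t[a..a')$ and $u'=t[a{+}\beta..a'{+}\beta)$. The text at $a+\beta$ begins with $su$ because of the first copy, and with $u's$ because of the second. Hence $su=u's$.

Those of our copies that do not start on a listed ladder are preceded by a straight left-popular link. Fix its terminal $s'$. The same reasoning, applied to the text ending at $a'$, gives $s'u=u's'$ for any two of them. The copies are at corners, so $s'\ne s$. By Lemma~\ref{Conj}(a), their starts lie on one ladder.

Altogether, for fixed $s$ and $\beta$, the starts lie on $\tO(\ell^{1/6})$ short ladders. Take one of them, with step $d$, and apply $su=u's$ to the first and last of our copies starting on it. Then $u$ is a power of a string of length $d$, and so is its cyclic shift $u'$. The ends of these copies thus lie on a short ladder with step $d$, and $O(1)$ families cover the copies. The total is $\tO(\ell^{2/3}\ell^{1/6})$.\qed
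\end{proof}

Charge each good copy of each leader to its cell and to a family from Lemma~\ref{FewFamilies} containing it. All copies from $Z$ have the same orientation, so the leaders charged to one such pair belong to one family. Their images contain the anchor of the cell, and a leader has at most one copy in a cell. By~\eqref{eq:two}, each pair is charged at most twice. There are $O(|U|/\ell)$ cells, so $\tO(|U|\ell^{-1/6}/g)$ leaders are assigned to $U$. Summing over $U$ proves Lemma~\ref{Leaders}, and with it Theorem~\ref{Main}.

\newpage
\section*{Appendix}

\subsection*{To Section~\ref{SectPrelim}}

\begin{proof}[Lemma~\ref{Conj}]
(a) Let $|s|\le|s'|$. If there is no solution with $u$ non-empty, any $\rho$ will do. Otherwise $s$ and $s'$ are both prefixes of $u'^\infty$, so $s'=sv$ with $v$ non-empty. Then $svu=u'sv=suv$. Thus $u$ commutes with $v$, and we take for $\rho$ the primitive root of $v$.

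(b) Divide the links into four kinds according to $(x_{z-1},x_z)$. Links of one kind share the pair $(u_z,u'_z)$. Within a kind, consider the first link, with terminal $s$, and the first link with a terminal $s'\ne s$. If one of them is broken, the first broken link of the kind is among these two. If neither is, then $u_z=\rho$ by (a) and primitivity, and $u'_z$ is the prefix of $s\rho$ of length $|\rho|$. The first link broken for this one pair can be precomputed. If $s'$ does not exist, the first link alone decides. So the first broken link is always one of at most $12$ links, computed in $O(n)$ time. For each of these, repeat the construction on the links after it. A query then tests $O(1)$ links by Lemma~\ref{Tools}.\qed
\end{proof}

\begin{proof}[Lemma~\ref{Ladder}]
A single position is tested directly. Otherwise let $u=t[e..e{+}d)$ and $L=\lcp(t[e..],u^\infty)$. Then $\lcp(t[e{+}id..],u^\infty)=L-id$ for $i\in[0..E]$. If $s_z$ is a prefix of $u^\infty$, it starts at $e+id$ iff $L-id\ge|s_z|$. If not, it can start there only if $L-id=\lcp(s_z,u^\infty)$, and we test this one position. Ends are symmetric.\qed
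\end{proof}

\begin{proof}[Lemma~\ref{Rough}]
Suppose that two smooth windows have $3D-1\ge2D$ consecutive letters in common. Then each has the minimal period of the common part. Applied to adjacent windows, this gives (a).

For (b), compare two strings with the same data from left to right. The windows ending with the next letter are either both rough, and then equal, or both smooth. In the second case they have the same minimal period, so their last letters are equal too.

For (c), a window is smooth iff it lies in a run of period at most $D$ and length at least $3D$. Two such runs overlap in fewer than $2D$ letters, so their starts are more than $D$ apart. The starts of the smooth windows therefore form $O(n/D)$ disjoint, non-adjacent intervals, and $O(1)$ of them meet any block of $D$ positions. Sort all runs by their starts, and append each to the list of every $D$ for which it qualifies. For each list, store the prefix sums of the interval lengths and one pointer per block. This answers the queries in $O(1)$ time and costs $O(n+\sum_Dn/D)=O(n)$.\qed
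\end{proof}

\subsection*{To Section~\ref{SectLeaders}}

\begin{proof}[Lemma~\ref{Localize}]
We treat the right side. About a cell we use only that its copies $t[a..b)$ satisfy $a<\pi<b$ and $\ell\le b-a<2\ell$, so the left side is symmetric. Let $N(u)$ be the number of occurrences of $u$ in $U$. Recall that $|U|/|Z|\le10\ell^5$.

\emph{Marks.}
A position $e>\pi$ is a \emph{mark} of the cell if $N(t[\pi..e))\ge|Z|/2$ and some power $\gamma$ of $3/2$ satisfies
\[
N(t[\pi..e{+}1))<\gamma\le N(t[\pi..e)).
\]
Marks resemble the light edges of a heavy path decomposition~\cite{ST}. The largest such $\gamma$ lies between $|Z|/3$ and $|U|$, and it is different for different marks. So a cell has $O(\log\ell)$ marks. We declare $\pi+2\ell$ a mark as well.

Fix a leader. All its copies spell one string $v$. Let $h\le\ell$, and consider a copy ending at $b$ whose cell has no mark in $[b..b{+}h)$. Put $v'=t[\pi..b)$ and $\sigma=t[b..b{+}h)$. As $v'$ is a suffix of $v$, we have $N(v')\ge|Z|$. While we append $\sigma$ letter by letter, the count cannot fall below the largest power of $3/2$ not exceeding $N(v')$, since that would create a mark. Hence $N(v'\sigma)>\frac23N(v')$.

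Suppose that another such copy gives a suffix $v''$ with $|v''|\ge|v'|$ and a continuation $\sigma''\ne\sigma$. Then
\[
\tfrac23N(v'')<N(v''\sigma'')\le N(v'\sigma'')<\tfrac13N(v'),
\]
so $N(v'')<N(v')/2$. The counts of non-empty suffixes of $v$ lie between $|Z|$ and $|U|$. Therefore:
\begin{equation}\label{eq:cont}
\begin{array}{l}
\text{the copies of one leader that have no mark in }[b..b{+}h)\\
\text{are followed by at most }G\text{ distinct strings of length }h.
\end{array}
\end{equation}

\emph{The ladders.}
Put $h_0=0$, $h_i=\lfloor\ell^{i/6}\rfloor$ for $i\in[1..5]$, and $h_6=2\ell$. For $i\in[0..5]$, \emph{zone $i$} of a cell is the set of positions $b$ such that $[b..b{+}h_{i+1})$ contains a mark. It is a union of $O(\log\ell)$ intervals of length $h_{i+1}$. Every copy ends in zone $5$ of its cell.

A string is a \emph{popular prefix} if it is a prefix of $s_{z+1}$ for at least $|Z|/\Lambda$ corners $z\in Z$. There are at most $\Lambda$ popular prefixes of each length. For $i\ge1$, an \emph{$i$-run} is a run of period less than $h_i/4$ and length greater than $3h_i/4$ that comes within distance $h_i$ of zone $i$. Two such runs overlap in fewer than $h_i/2$ letters, so there are $\tO(h_{i+1}/h_i)=\tO(\ell^{1/6})$ of them.

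For each cell we list ladders covering the following positions, where $i$ ranges over $[1..5]$.
\begin{enumerate}
\item[(L0)] The positions of zone $0$.
\item[(L1)] The positions of zone $i$ at which a popular prefix of length $\lceil h_i/4\rceil$ starts.
\item[(L2)] For each $i$-run, with period $d$, the starts of the occurrences inside it of popular prefixes of length $d$.
\item[(L3)] For each $i$-run and each power of two $\lambda\le h_i$, those of the $2\lambda$ positions before the run at which a popular prefix of length $\lambda$ starts.
\item[(L4)] The ends of the copies of the cell that are followed by a right-popular turn.
\end{enumerate}
Item (L0) has $\tO(\ell^{1/6})$ positions. Items (L1) and (L3) need $\tO(\ell^{1/6})$ ladders, because the occurrences of a string $u$ at $|u|$ consecutive positions form a ladder. In (L2), each run and each prefix give one ladder, by primitivity.

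Item (L4) needs $O(1)$ ladders for each popular turn. Let $s$ be its terminal. At each of the ends $b$, the fragment $t[b{+}|s|..b{+}|s|{+}\ell)$ is the reversal of $t[b{-}\ell..b)$. Consider the ends in an interval of length $\ell/8$. Let $b_0$ be the smallest and $b$ any other, and put $u=t[b_0{-}\ell/2..b_0)$. Then $\lvec{u}$ occurs at $b_0+|s|$ and at $b_0+|s|+2(b-b_0)$. So $d=\per(u)$ divides $2(b-b_0)$, and the union of these occurrences has period $d$. This union contains the reversal of $t[b_0..b)$, which therefore has period $d$ too. Thus the ends in the interval lie on at most two ladders with step $d$.

\emph{Most copies are right-good.}
It suffices to show that any set $Z_0$ of at least $|Z|/3$ copies of one leader contains a right-good copy. We construct sets $Z_0\supseteq Z_1\supseteq\cdots$ such that all copies in $Z_i$ are followed by the same string of length $h_i$. If at least half of the copies in $Z_i$ end in zone $i$ of their cells, we stop and call the set of these copies $Z'$. Otherwise $i\le4$, and~\eqref{eq:cont} provides $Z_{i+1}$ with $|Z_{i+1}|\ge|Z_i|/(2G)$. When we stop, $|Z'|\ge|Z|/(6(2G)^5)$, that is,
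\[
|Z'|/8\ge|Z|/\Lambda.
\]
If we stop at $i=0$, then (L0) applies. Let $i\ge1$, put $h=h_i$, and let $\sigma$ be the string of length $h$ that follows the copies in $Z'$.

Suppose that at least half of these copies are followed by terminals of length at least $h/4$. Then the prefix of $\sigma$ of length $\lceil h/4\rceil$ is popular, and (L1) applies.

Otherwise there is a set $Z''$ of at least $|Z'|/4$ copies in $Z'$ that are followed by a terminal shorter than $h/4$ and then by one and the same variable. Let $v^+$ be the string substituted for that variable. All these terminals are prefixes of $\sigma$. Let $s$ be the shortest. If $s$ is the terminal for at least half of $Z''$, the corresponding link is right-popular. It is either straight or covered by (L4), so we have a right-good copy.

In the last case, let $s'$ be the shortest of these terminals other than $s$. It is a prefix of more than half of them, so it is a popular prefix, and so are its own prefixes. Since $|v^+|\ge h$, the string $\sigma$ is a prefix of both $sv^+$ and $s'v^+$. Writing $\sigma=s\sigma'$, we see that $\sigma'$ has period $|s'|-|s|<h/4$, while $|\sigma'|>3h/4$. Take a copy from $Z''$, ending at $b$. The occurrence of $\sigma'$ at $b+|s|$ extends to an $i$-run with some period $d\le|s'|$. If this run starts at or before $b$, it contains the occurrence at $b$ of the prefix of $s'$ of length $d$, and (L2) applies. Otherwise the run starts in $[b{+}1..b{+}|s|]$. Let $\lambda$ be the largest power of two not exceeding $|s'|$. Then $|s|<2\lambda$, and (L3) applies.\qed
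\end{proof}

\end{document}
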